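\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\free}{\mathrm{free}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\tO}{\widetilde O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Supergravity as an upper bound]{Supergravity as an Upper Bound: Fixed-Spin Inversion, Rigidity, and the One-Loop Twist Gap in the $\mathcal N=4$ Superconformal Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

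\begin{document}

\begin{abstract}
We prove four results on the stress tensor crossing equation of a four-dimensional $\mathcal N=4$ superconformal field theory of central charge $c$. We assume only that the block expansion is positive and convergent.

First, we write the generating function of the long multiplets of a given spin as its tree-level supergravity value plus a positive, increasing remainder. Second, we deduce an explicit bound, valid at finite $c$, which places the leading twist of every even spin strictly below $4$. In particular, there is always a relevant singlet scalar. Third, we show that a solution whose scalar gap is close to the supergravity value has the tree-level supergravity data in every twist and spin.

Finally, we prove that, in every even spin, the leading twist is at most that of pure $\mathrm{AdS}_5$ supergravity through order $c^{-2}$. This establishes the upper bounds indicated by the numerical work of Beem, Rastelli and van Rees at tree level and of Alday and Chester at one loop.
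\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\noindent
Consider a unitary four-dimensional $\mathcal N=4$ superconformal field theory of central charge $c$. The operator product of its stress tensor multiplet with itself decomposes into unitary highest weight supermodules over $\mathfrak{psu}(2,2\vert4)$. The contribution of the short multiplets is fixed by $c$~\cite{DO,BLLPRvR,BRvR2}. The long multiplets have even spin $\ell$ and twist $\Delta-\ell\geq2$. The \emph{gap problem} asks how large the least twist $\tau_\ell$ of spin $\ell$ can be.

Beem, Rastelli and van Rees~\cite{BRvR1,BRvR2} bounded $\tau_0,\tau_2,\tau_4$ numerically. At large $c$, their bounds follow the values given by tree-level supergravity, and they proposed that supergravity is extremal in this regime. Alday and Chester~\cite{AC} took the comparison to the next order. They found that the numerical bound lies above the one-loop result for super Yang--Mills theory and matches that of \emph{pure} maximal supergravity on $\mathrm{AdS}_5$. In the latter theory, $\tau_\ell=4+\gamma^{(1)}_\ell/c+\gamma^{(2)}_\ell/c^2+\cdots$ with
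\begin{equation}\label{eq:gamma}
\gamma^{(1)}_\ell=-\frac{24}{(\ell+1)(\ell+6)},\qquad
\gamma^{(2)}_\ell=\frac{24(7\ell^5+116\ell^4+725\ell^3+2044\ell^2+2292\ell+288)}{(\ell+1)^2(\ell+2)(\ell+3)(\ell+4)(\ell+5)(\ell+6)^3};
\end{equation}
see~\cite{AB} and~\cite[(15)]{AC}. For $\ell=2$, their fit of the coefficient of $c^{-2}$ is $0.147$, while $\gamma_2^{(2)}\approx0.130$.

Analytic work has approached the problem from two sides. Caron-Huot's Lorentzian inversion formula~\cite{CH} recovers the supergravity data, and controls the contact terms that may be added to them, once an expansion in $1/c$ or a large gap in the single-trace spectrum is assumed~\cite{ACH,CMRS2}; see also~\cite{ABL}. Without supersymmetry, the negativity of leading anomalous dimensions was argued in~\cite{FKPS,KZ,CHP}, and rigorous theorems are known in the limit of large spin~\cite{PQR,vR}. For spin two, a candidate extremal functional was constructed in~\cite[Section~6]{CMRS1}, where its positivity was tested numerically.

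Here we prove that~\eqref{eq:gamma} bounds $\tau_\ell$ from above for every solution of the crossing equation and every even $\ell\geq0$. We assume no expansion in $1/c$, no Regge bound, and no discreteness of the spectrum. We know of no earlier proof, even at order $1/c$.

\subsection{Results}
The paper answers the following questions.
\begin{itemize}
\item How does an arbitrary solution differ from tree-level supergravity (Theorem~\ref{thmA})?
\item What does this imply at finite central charge (Theorem~\ref{thmB})?
\item Which solutions come close to the bound (Theorem~\ref{thmC})?
\item Is pure supergravity still an upper bound at one loop (Theorem~\ref{thmD})?
\end{itemize}
The main result is Theorem~\ref{thmD}. It rests on Theorem~\ref{thmA} and on the estimates behind Theorem~\ref{thmC}.

\subsubsection*{Setting}
The letters $j$ and $k$ always denote positive odd integers. Put
\[
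J_h=h(h-1),\qquad P(h)=J_h(J_h-2),\qquad b_{m,k}=2(J_{m+k}-J_m)=2k(k+2m-1),
\]
and define
\[
\kappa_h(z)=\frac{\Gamma(h)^2}{\Gamma(2h-1)}\,z^h\,{}_2F_1(h,h;2h;z),\qquad
B_{h,k}(z,\bar z)=\kappa_h(z)\kappa_{h+k}(\bar z)-\kappa_{h+k}(z)\kappa_h(\bar z).
\]
For a family $\nu=(\nu_k)$ of measures or distributions in $h$, let $\Psi_\nu=\sum_k\langle\nu_k,B_{h,k}\rangle$. Two families are distinguished:
\begin{equation}\label{eq:free-tree}
\mu_k^{\free}=\frac4c\,\delta_2+\sum_{m\geq3}\Bigl(b_{m,k}-\frac{2(-1)^m}{c}\Bigr)\delta_m,\qquad
\langle\mu_k^{\tree},\psi\rangle=\sum_{m\geq3}\Bigl(b_{m,k}\,\psi(m)-\frac{(P\psi)'(m)}{c}\Bigr).
\end{equation}

\begin{definition}
A \emph{solution} of central charge $c>0$ is a family $\mu=(\mu_k)$ of positive Borel measures on $[2,\infty)$ such that, for $0<z<\bar z<1$, the sum $\Psi_\mu$ is finite and $\Theta=\Psi_\mu-\Psi_{\mu^{\free}}$ satisfies
\begin{equation}\label{eq:crossing}
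\Theta(z,\bar z)=\Bigl(\frac{z\bar z}{(1-z)(1-\bar z)}\Bigr)^3\,\Theta(1-\bar z,1-z).
\end{equation}
Its \emph{leading twist} in even spin $\ell$ is $\tau_\ell=2\inf\operatorname{supp}\mu_{\ell+1}-2$.
\end{definition}

This is the crossing equation of~\cite{BRvR1,BRvR2}. In the notation of~\cite[Section~2]{ACH}, one has $\Psi_\mu=z\bar z(\bar z-z)\mathcal H$, and a long multiplet gives $\mu_{\ell+1}$ the mass $a_{\Delta,\ell}$ at $h=1+(\Delta-\ell)/2$. The family $\mu^{\free}$ is the long part of the free correlator with the same $c$. The short part cancels in $\Theta$, so that~\eqref{eq:crossing} is the difference of two copies of~\cite[(2.3)]{ACH}. Higher spin currents, if there are any, appear as mass at $h=2$.

The family $\mu^{\tree}$ records the tree-level supergravity data. We quote one fact about it from~\cite{DO} and~\cite[(2.10), (2.13), (3.14)]{ACH}:
\begin{equation}\label{eq:tree-crossing}
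\Psi_{\mu^{\tree}}-\Psi_{\mu^{\free}}=-c^{-1}(\bar z-z)(z\bar z)^3\,\bar D_{2422}\quad\text{satisfies~\eqref{eq:crossing}.}
\end{equation}
This fact is used only for Theorem~\ref{thmD} with $\ell\geq2$.

\subsubsection*{(A) Inversion at fixed spin}
For a solution $\mu$, set
\begin{equation}\label{eq:F}
F_j(t)=\int e^{-(h-3)t}\,d\mu_j(h),\qquad
F_j^{\tree}(t)=\sum_{m\geq3}\Bigl(b_{m,j}+\frac{P(m)t-P'(m)}{c}\Bigr)e^{-(m-3)t}.
\end{equation}

\begin{bigthm}\label{thmA}
For every solution, $F_j(t)$ converges for $t>0$, and $R_j=F_j-F_j^{\tree}$ has the following properties.
\begin{enumerate}
\item[(a)] For $t>0$, the sequence $R_1(t),R_3(t),\dots$ is nonnegative, nonincreasing and log-convex.
\item[(b)] The function $R_j(t)/(t+1)$ is nondecreasing for $t\geq8$.
\end{enumerate}
\end{bigthm}

The proof expresses $R_j$ as an integral of a positive kernel against $\mu$. The contour deformation and the positive factor $\sin^2\pi h$ are those of~\cite{CH}. We apply them after the Abel transform that turns $\kappa_h$ into an exponential, a transform used for conformal blocks in~\cite{Song} and for inversion in~\cite{ABRT}. In these variables, convergence follows from crossing alone, and~(b) follows from a convexity property of the blocks.

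\subsubsection*{(B) A bound at finite central charge}
The term $24t/c$ in $F_j^{\tree}$ forces $F_j$ to be unbounded, so that $\tau_\ell<4$. The next theorem quantifies this.

\begin{bigthm}\label{thmB}
Let $c\geq\frac14$, let $\ell\geq0$ be even, and put $N=(\ell+1)(\ell+6)c$. Every solution satisfies
\[
\tau_\ell\leq4-\frac{24}{N+24\log N+108}.
\]
\end{bigthm}

Thus the scalar long multiplet of least dimension is always relevant. As $N\to\infty$, the bound becomes the tree-level value $4-24/N$, up to $O(N^{-2}\log N)$.

\subsubsection*{(C) Rigidity}
For $m\geq3$, let $p_{m,k}$ and $q_{m,k}$ be the integrals of $1$ and of $h-m$ over $[m-\frac12,m+\frac12)$ against $\mu_k$.

\begin{bigthm}\label{thmC}
Let $0<\theta\leq1$, and consider solutions with $c\to\infty$ and $\tau_0\geq4-4/c-O(c^{-1-\theta})$. Then, for all fixed $m$ and $k$,
\[
p_{m,k}=b_{m,k}-\frac{P'(m)}c+O(c^{-1-\theta+o(1)}),\qquad q_{m,k}=-\frac{P(m)}c+O(c^{-1-\theta+o(1)}).
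\]
\end{bigthm}

In other words, near-maximality of one scaling dimension forces all averaged OPE coefficients and anomalous dimensions to take their supergravity values.

\subsubsection*{(D) The one-loop bound}

\begin{bigthm}\label{thmD}
For every even $\ell\geq0$, the supremum of $\tau_\ell$ over all solutions of central charge $c$ is at most
\[
4+\frac{\gamma_\ell^{(1)}}{c}+\frac{\gamma_\ell^{(2)}}{c^2}+o(c^{-2})\qquad(c\to\infty).
\]
\end{bigthm}

For the two lowest spins, the scaling dimensions therefore obey
\[
\Delta_0\leq4-\frac4c+\frac{4}{15c^2}+o(c^{-2}),\qquad \Delta_2\leq6-\frac1c+\frac{109}{840c^2}+o(c^{-2}).
\]
The proof also shows why the pure theory appears. The remainder $R_j$ measures the second moments of $\mu$ about the integers. These are bounded below by the first moments through the Cauchy--Schwarz inequality, and equality means that the double-trace operators do not mix.

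All our bounds are upper bounds. We do not construct solutions that attain them, and we make no claim that a theory dual to pure supergravity exists.

\subsection{Leitfaden}
Section~\ref{sec:blocks} collects the properties of the blocks. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:inversion}. Section~\ref{sec:rigidity} locates the spectrum of a nearly extremal solution and contains the proof of Theorem~\ref{thmC}. Section~\ref{sec:loop} evaluates the one-loop sum and proves Theorem~\ref{thmD}.

\subsection{Conventions}
We describe $z\in(0,1)$ interchangeably by
\[
x=\frac2z-1=\cosh\sigma,\qquad y=\frac z{1-z}=\sinh^{-2}\frac\sigma2,\qquad \eta=-\log z=2\log\cosh\frac\sigma2,
\]
with $\sigma>0$, and we use bars for the coordinates of $\bar z$. Thus $z<\bar z$ means $\sigma>\bar\sigma$. The $\sigma$-coordinate of $1-z$ is denoted by $\sigma^*$, so that $\cosh\sigma^*=1+2y$ and $e^{-\sigma^*}=\tanh^2(\sigma/4)$. An integral against $\mu$ includes the sum over $k$. We write $H_n$ for the harmonic numbers and $d(h)$ for the distance from $h$ to $\{3,4,\dots\}$. The constant $C$ may change from line to line.

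\section{Blocks and the Abel transform}\label{sec:blocks}
\noindent
This section establishes the positivity and convexity of the blocks, introduces the Abel transform, and derives from crossing the one a priori estimate that we need.

\subsection{Positivity and convexity}
We have $\kappa_h(z)=2(2h-1)Q_{h-1}(x)$, where $Q$ is the Legendre function of the second kind. For $\Re h\geq1$, the classical formulas~\cite[Chapter~14]{DLMF} read
\begin{align}
Q_{h-1}(\cosh\sigma)&=\frac{\sqrt\pi\,\Gamma(h)}{\Gamma(h+\frac12)}\,e^{-h\sigma}\,{}_2F_1\bigl(\tfrac12,h;h+\tfrac12;e^{-2\sigma}\bigr)\label{eq:series}\\
&=\int_0^\infty(\cosh\sigma+\sinh\sigma\cosh r)^{-h}\,dr\label{eq:heine}\\
&=\int_\sigma^\infty\frac{e^{-(h-\frac12)v}\,dv}{\sqrt{2\cosh v-2\cosh\sigma}}.\label{eq:mehler}
\end{align}
By~\eqref{eq:heine},
\begin{equation}\label{eq:kappa-bound}
|\kappa_h(z)|\leq|2h-1|\,\kappa_1(z)\,e^{-(\Re h-1)\sigma},\qquad \kappa_1(z)=-\log(1-z).
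\end{equation}

\begin{lemma}\label{lem:ratio}
For $h\geq2$ and $z<\bar z$, one has $B_{h,k}(z,\bar z)\geq(1-e^{\bar\sigma-\sigma})\,\kappa_h(z)\kappa_{h+k}(\bar z)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:series}, $e^{k\sigma}\kappa_{h+k}/\kappa_h$ is a quotient of two power series in $e^{-2\sigma}$ with positive coefficients. Up to a constant, the quotient of the $n$th coefficients is $(h+k)_n(h+\frac12)_n/\bigl((h+k+\frac12)_n(h)_n\bigr)$, which increases with $n$. Hence $e^{k\sigma}\kappa_{h+k}/\kappa_h$ decreases with $\sigma$.
\end{proof}

In the crossed channel, we write $\phi_h(\sigma)=\kappa_h(1-z)$ and
\[
G_{h,k}(\sigma,\bar\sigma)=B_{h,k}(1-\bar z,1-z)=\phi_{h+k}(\sigma)\phi_h(\bar\sigma)-\phi_h(\sigma)\phi_{h+k}(\bar\sigma).
\]
Legendre's equation and the recurrence for $Q'$ become
\begin{equation}\label{eq:ode}
\partial_\eta^2\phi_h=J_h\,y(1+y)\,\phi_h,\qquad \partial_\eta\phi_h=J_h\,(Q_{h-2}-Q_h)(1+2y).
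\end{equation}

\begin{lemma}\label{lem:convex}
Let $h\geq2$.
\begin{enumerate}
\item[(a)] The derivative $\partial_\eta\phi_h$ is positive and increases to $2h-1$ as $\sigma\to\infty$. For an integer $m\geq2$, the function $Q_{m-1}(1+2y)-\eta/2$ decreases from $0$ to $-H_{m-1}$.
\item[(b)] On $[\bar\sigma,\infty)$, the function $G_{h,k}(\cdot,\bar\sigma)$ is nonnegative, increasing and convex, and it vanishes at $\bar\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from~\eqref{eq:ode} and $Q_{h-1}(1+2y)=\eta/2-H_{h-1}+o(1)$. For~(b), Lemma~\ref{lem:ratio} gives $G_{h,k}\geq0$. Since $J_{h+k}>J_h$, equation~\eqref{eq:ode} then gives $\partial_\eta^2G_{h,k}\geq0$. So $G_{h,k}$ is convex and increasing in $\eta$, and $\eta$ is convex and increasing in $\sigma$.
\end{proof}

\subsection{The Abel transform}
For a function $f$ of $x=\cosh\sigma$, define
\begin{equation}\label{eq:abel}
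\A f(s)=\frac1{2\sqrt2\,\pi}\int_0^\infty f\big|_{x=\cosh s+r}\,\frac{dr}{\sqrt r}
=\frac1{4\pi}\int_0^\infty\frac{f|_{\sigma=s+w}\,\sinh(s+w)\,dw}{\sqrt{\sinh(w/2)}\sqrt{\sinh(s+w/2)}}.
\end{equation}
Applying $\A$ twice gives $\frac1{8\pi}\int_x^\infty$, and $\A$ is injective. Together with~\eqref{eq:mehler}, this yields
\begin{equation}\label{eq:abel-kappa}
\A\kappa_h(s)=e^{-(h-\frac12)s}.
\end{equation}

\begin{lemma}\label{lem:sums}
With all sums taken over $m\geq1$,
\[
\sum\kappa_m=y,\qquad \sum(-1)^{m-1}\kappa_m=z,\qquad \sum\partial_h\kappa_h|_{h=m}=y\log z,\qquad \sum H_{m-1}\kappa_m=\tfrac12\,y\log(1+y).
\]
\end{lemma}

\begin{proof}
We have $\A y=(2\sinh\frac s2)^{-1}$ and $\A z=(2\cosh\frac s2)^{-1}$. The integral $\int_0^\infty\frac{\log(r^2+a^2)}{r^2+b^2}\,dr=\frac\pi b\log(a+b)$ gives $\A(y\log z)=-s\,\A y$ and $\A(y\log(1+y))=-2\log(1-e^{-s})\,\A y$. Now expand in $e^{-s}$ and compare with~\eqref{eq:abel-kappa}.
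\end{proof}

Further sums are obtained with the Casimir operator $D=y^2\partial_y(1+y)\partial_y$, which satisfies
\begin{equation}\label{eq:casimir}
D\kappa_h=J_h\kappa_h,\qquad (D-J_n)y^n=n^2y^{n+1},\qquad D(D-2)(y\log z)=4y^3\log z+4y^2-2y.
\end{equation}
The last identity is~\cite[(3.11)]{ACH}.

\subsection{An a priori estimate}
In the next lemma, the constants may depend on the solution. The lemma serves only to justify the contour argument of Section~\ref{sec:inversion}.

\begin{lemma}\label{lem:apriori}
Let $\nu$ be a solution or $|\mu^{\free}|$.
\begin{enumerate}
\item[(a)] For each $z_0<1$, one has $\int\kappa_h(z)\kappa_{h+k}(\bar z)\,d\nu\leq C(z\bar z)^2$ whenever $z,\bar z\leq z_0$.
\item[(b)] For all $\sigma,\bar\sigma\geq1$, one has $\int\phi_{h+k}(\sigma)\phi_h(\bar\sigma)\,d\nu\leq Ce^{2\sigma+2\bar\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in~(a) is finite for $z<\bar z$, by Lemma~\ref{lem:ratio} for a solution and by~\eqref{eq:kappa-bound} for $|\mu^{\free}|$. Since $\kappa_h(z)/z^2$ increases with $z$ for $h\geq2$, part~(a) follows.

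We have $|\mu_k^{\free}(\{m\})|\leq CJ_{m+k}$. By Lemma~\ref{lem:sums} and~\eqref{eq:casimir}, the integral in~(b) for $|\mu^{\free}|$ is thus at most $Cy^{-2}\bar y^{-1}\leq Ce^{2\sigma+\bar\sigma}$. For a solution, this bound, part~(a) and~\eqref{eq:crossing} give
\[
\int G_{h,k}(\sigma,\bar\sigma)\,d\mu\leq Ce^{2\sigma+\bar\sigma}\qquad(\sigma>\bar\sigma\geq1).
\]
If $\sigma\geq\bar\sigma+1$, then $\bar\sigma^*-\sigma^*=\int_{\bar\sigma}^\sigma dr/\sinh(r/2)\geq C^{-1}e^{-\bar\sigma/2}$. In this range, Lemma~\ref{lem:ratio} bounds the integral in~(b) by $Ce^{2\sigma+3\bar\sigma/2}$. The general case reduces to this one, since Lemma~\ref{lem:convex} gives
\[
\phi_{h+k}(\sigma)\phi_h(\bar\sigma)\leq\phi_{h+k}(\max(\sigma,\bar\sigma)+1)\,\phi_h(\min(\sigma,\bar\sigma)).\qedhere
\]
\end{proof}

\section{Inversion at fixed spin}\label{sec:inversion}
\noindent
After the Abel transform in both variables, projecting onto a spin amounts to taking a Fourier coefficient. We compute this coefficient in the crossed channel, study the resulting kernel, and deduce Theorems~\ref{thmA} and~\ref{thmB}.

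\subsection{The contour integral}
Let $U_h=\A(y^3\phi_h)$. By~\eqref{eq:series}, $\phi_h(\sigma)$ is $\tanh^{2h}(\sigma/4)$ times a power series in $\tanh^4(\sigma/4)$ with positive coefficients. Hence $\phi_h$ is holomorphic on the slit strip $\{|\Im\sigma|<\pi\}\setminus(-\infty,0]$. The second integral in~\eqref{eq:abel}, with principal square roots, extends $U_h$ to the same domain.

Fix $t>0$. Let $\mathcal C$ be the polygonal contour through $-\infty-\frac{\pi i}2$, $\frac t2-\frac{\pi i}2$, $\frac t2+\frac{\pi i}2$, $-\infty+\frac{\pi i}2$, in this order. Define
\begin{equation}\label{eq:K}
K_j(t;h,k)=\frac{e^{5t/2}}{\pi i}\int_{\mathcal C}\bigl(U_{h+k}(t-s)U_h(s)-U_h(t-s)U_{h+k}(s)\bigr)e^{js}\,ds .
\end{equation}
This function is continuous in $h\in[2,\infty)$.

\begin{proposition}\label{prop:contour}
Let $\mu$ be a solution and $\nu=\mu-\mu^{\free}$. Then
\[
\int e^{-(h-3)t}\,d\nu_j=\int K_j(t;h,k)\,d\nu,
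\]
and both sides converge absolutely for $\mu$ and $\mu^{\free}$ separately.
\end{proposition}

\begin{proof}
Apply $\A$ to $\Theta$ in both variables. By Lemma~\ref{lem:apriori}(a) and~\eqref{eq:abel-kappa}, the result is
\[
Z(s,\bar s)=\int\bigl(e^{-(h-\frac12)s-(h+k-\frac12)\bar s}-e^{-(h+k-\frac12)s-(h-\frac12)\bar s}\bigr)\,d\nu,
\]
which converges absolutely for $\Re s,\Re\bar s>0$. As $j$ and $k$ are odd, $f(s)=Z(t-s,s)e^{js}$ has period $\pi i$ on $0<\Re s<t$. Its mean over the vertical side of $\mathcal C$ is $e^{-5t/2}\int e^{-(h-3)t}d\nu_j$.

By antisymmetry,~\eqref{eq:crossing} holds on all of $(0,1)^2$. For real $s,\bar s>0$ it gives
\begin{equation}\label{eq:Z-crossed}
Z(s,\bar s)=\int\bigl(U_{h+k}(s)U_h(\bar s)-U_h(s)U_{h+k}(\bar s)\bigr)\,d\nu .
\end{equation}
Let $S$ be the set of $s$ with $|\Im s|\leq2$ such that $\Re s\geq t/4$ or $|\Im s|\geq1$. We claim that both terms of~\eqref{eq:Z-crossed} converge absolutely, with a uniform bound on $S\times S$. For $\sigma=a+ib\in S$,
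\[
\Bigl|\tanh\frac\sigma4\Bigr|^2=\frac{\cosh(a/2)-\cos(b/2)}{\cosh(a/2)+\cos(b/2)}\leq\tanh^2\frac{\sigma_1}4,\qquad\text{where }\cosh\frac{\sigma_1}2=\frac{\cosh(a/2)}{\cos1}.
\]
Thus $|\phi_h(\sigma)|\leq\phi_h(\sigma_1)$, with $1\leq\sigma_1\leq|a|+C$. Moreover, $|y^3\sinh\sigma|\leq Ce^{-2|a|}$ and $|\sinh\sigma|\geq C^{-1}$ on $S$, and $S$ is stable under translation to the right. By~\eqref{eq:abel} and Lemma~\ref{lem:apriori}(b), each term is therefore at most $C\bigl(\int_0^\infty\sinh(w/2)^{-1/2}dw\bigr)^2$. This proves the claim.

Consequently,~\eqref{eq:Z-crossed} continues $f$ holomorphically along the two horizontal rays of $\mathcal C$, where $f=O(e^{j\Re s})$. The relation $f(s+\pi i)=f(s)$ persists along the lower ray, so the two rays cancel in $\int_{\mathcal C}f$. Fubini's theorem completes the proof.
\end{proof}

\subsection{The kernel}
On the region $0<\bar\sigma<v$, $w>0$, define the positive measure
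\begin{equation}\label{eq:Omega}
d\Omega_j=\frac{32}\pi\,\frac{e^{-5w/2}}{\sqrt{1-e^{-w}}}\;\frac{e^{-(j+5/2)v}}{\sqrt{2\cosh v-2\cosh\bar\sigma}}\;\bar y^3\sinh\bar\sigma\;dw\,dv\,d\bar\sigma .
\end{equation}
In integrals against $\Omega_j$, it is understood that $\sigma=t+v+w$, and we set
\[
W=\frac{1+e^{-\sigma}}{(1-e^{-\sigma})^5\sqrt{1-e^{-\sigma-t-v}}},\qquad I_j(t;h,k)=\int\partial_\sigma G_{h,k}(\sigma,\bar\sigma)\,d\Omega_j .
\]

\begin{lemma}\label{lem:kernel}
One has $K_j(t;2,k)=e^{5t/2}U_{2+k}(t)$, and, for $h>2$,
\[
K_j(t;h,k)=\frac{\sin^2\pi h}{\pi^2}\int W\,G_{h,k}(\sigma,\bar\sigma)\,d\Omega_j .
\]
\end{lemma}

\begin{proof}
Let $h>2$. Near $\sigma=0$, the function $y^3\phi_h\sinh\sigma$ is $O(|\sigma|^{2h-5})$, which is integrable. It follows from~\eqref{eq:abel} that $sU_h(s)\to0$ as $s\to0$, and that $U_h$ is bounded away from $0$ on $|\Im s|\leq\frac\pi2$, with boundary values on both sides of the slit. We may therefore collapse $\mathcal C$ onto the slit.

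Take $s=-v\pm i0$ in~\eqref{eq:abel}, and let $\bar\sigma=s+w$ be the integration variable. For $\bar\sigma<v$, the root $\sqrt{\sinh(s+w/2)}$ has phase $\pm i$. For $\bar\sigma<0$, the function $\bar y^3\phi_h\sinh\bar\sigma$ equals $-e^{\pm2\pi ih}$ times its value at $|\bar\sigma|$. Hence
\[
U_h(-v-i0)-U_h(-v+i0)=\frac{2i}\pi\sin^2\pi h\int_0^v\frac{\bar y^3\phi_h(\bar\sigma)\sinh\bar\sigma\,d\bar\sigma}{\sqrt{2\cosh v-2\cosh\bar\sigma}}.
\]
For the other factor in~\eqref{eq:K}, formula~\eqref{eq:abel} reads
\[
e^{5(t+v)/2}\,U_h(t+v)=\frac{16}\pi\int_0^\infty\frac{e^{-5w/2}}{\sqrt{1-e^{-w}}}\,W\phi_h(t+v+w)\,dw .
\]
Since $\sin^2\pi(h+k)=\sin^2\pi h$, the formula for $h>2$ follows.

For $h=2$, the function $U_{2+k}$ has no jump. The difference $y^3\phi_2-y/2$ is holomorphic and $O((1+|x|)^{-1})$ on $\Re x\geq0$. So $U_2(s)-(4\sinh\frac s2)^{-1}$ is holomorphic and bounded on $|\Im s|\leq\frac\pi2$, and only the residue at $s=0$ contributes.
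\end{proof}

\begin{proposition}\label{prop:kernel}
Let $h\geq2$.
\begin{enumerate}
\item[(a)] As a function of $j$, the kernel $K_j(t;h,k)$ is nonnegative, nonincreasing and log-convex.
\item[(b)] The function $K_j(t;h,k)/(t+1)$ is nondecreasing for $t\geq8$.
\item[(c)] If $h>2$ and $t\geq8$, then $\partial_tK_j(t;h,k)\geq\bigl(1-\frac{7(t+1)}{e^t-1}\bigr)\frac{\sin^2\pi h}{\pi^2}\,I_j(t;h,k)\geq0$.
\item[(d)] There is a constant $C_j$ such that $d(h)^2e^{-h}\leq C_jK_j(8;h,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity, it suffices to prove~(a) and~(b) for $h>2$. Part~(a) holds because $G=G_{h,k}$ is nonnegative and $j$ enters only through $e^{-jv}$.

For~(b) and~(c), we show that
\begin{equation}\label{eq:hardy}
\int WG\,d\Omega_j\leq\bigl(t+\tfrac23\bigr)\int W\,\partial_\sigma G\,d\Omega_j .
\end{equation}
Fix $\bar\sigma$ and write $G'=\partial_\sigma G$. Since $G(\bar\sigma)=0$ and $G'$ is increasing,
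\[
G(t+v+w)\leq t\,G'(t+v+w)+\int_{\bar\sigma}^vG'(t+v'+w)\,dv'+\int_0^wG'(t+v+w')\,dw'.
\]
Let $\rho(v,w)$ be the density of $W\,d\Omega_j$. Then $e^{4v}\rho$ decreases in $v$, and $e^{5w/2}\rho$ decreases in $w$. Hence $\int_{v'}^\infty\rho\,dv\leq\frac14\rho(v',w)$ and $\int_{w'}^\infty\rho\,dw\leq\frac25\rho(v,w')$. Integrating the last display against $\rho$ proves~\eqref{eq:hardy}, as $\frac14+\frac25<\frac23$.

We also have $W\geq1$ and $\partial_tW\geq-7W/(e^t-1)$. With~\eqref{eq:hardy}, this gives~(c). It also bounds the logarithmic derivative of $\int WG\,d\Omega_j$ from below by
\[
\frac1{t+2/3}-\frac7{e^t-1}\geq\frac1{t+1}\qquad(t\geq8),
\]
which is~(b).

Finally, $K_j(8;h,1)$ is continuous and positive on $[2,\frac52]$. For $h\geq\frac52$, use $\sin^2\pi h\geq4d(h)^2$, and restrict the integral to $6\leq\bar\sigma\leq7$, $v\leq\bar\sigma+1$, $w\leq1$. There $\sigma^*<\bar\sigma^*<\frac12$, so Lemma~\ref{lem:ratio} and the first term of~\eqref{eq:series} give $G_{h,1}\geq C^{-1}e^{-h}$. This proves~(d).
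\end{proof}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}
In view of Proposition~\ref{prop:kernel}, Theorem~\ref{thmA} is a consequence of the following formula.

\begin{theorem}\label{thm:inversion}
For every solution and every $t>0$, one has $R_j(t)=\int K_j(t;h,k)\,d\mu$.
\end{theorem}

\begin{proof}
The kernel vanishes at integers $h\geq3$. By Lemmas~\ref{lem:kernel} and~\ref{lem:sums} and by~\eqref{eq:casimir},
\begin{align*}
\int K_j\,d\mu^{\free}&=\frac4c\,e^{5t/2}\sum_kU_{2+k}(t)=\frac2c\,e^{5t/2}\A\bigl(y^3(y^{-1}+1-z+2\log z)\bigr)(t)\\
&=\frac1c\,e^{5t/2}\A\bigl(2z+D(D-2)(y\log z)\bigr)(t)\\
&=\frac1c\sum_{m\geq1}\bigl(2(-1)^{m-1}+P'(m)-P(m)t\bigr)e^{-(m-3)t}.
\end{align*}
The term $m=1$ vanishes, and the term $m=2$ is $4e^t/c$. The sum therefore equals $\int e^{-(h-3)t}d\mu_j^{\free}-F_j^{\tree}(t)$. Now apply Proposition~\ref{prop:contour}.
\end{proof}

From now on, given $\ell$, we write
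\[
j=\ell+1,\qquad X=j(j+5)=\tfrac12b_{3,j},\qquad g=\tfrac12(4-\tau_\ell).
\]
Since $3-h\leq g$ on the support of $\mu_j$, we have
\begin{equation}\label{eq:gap}
F_j'(t)\leq gF_j(t)\qquad(t>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Here $N=cX\geq1$. Take $t=8+2\log N$, so that $t\leq8N$. Since $P(3)=24$ and $P'(3)=50$,
\[
cF_j^{\tree}(t)=2N+24t-50+E(t),
\]
where $E$ collects the terms with $m\geq4$. In those terms, $cb_{m,j}\leq\frac23Nm$ and $0\leq P(m)t-P'(m)\leq P(m)t$. Thus $E\geq0$, and both $E$ and $-E'$ are at most
\[
\sum_{m\geq4}(m-3)\bigl(\tfrac23Nm+P(m)t\bigr)e^{-(m-3)t}\leq e^{-t}(3N+121t)\leq\frac1{3N}.
\]
It follows that $F_j^{\tree}(t)>0$ and
\[
\frac{(F_j^{\tree})'(t)}{F_j^{\tree}(t)}\geq\frac{24-1/(3N)}{2N+24t-49}\geq\frac{12}{N+12t+12}\eqqcolon\lambda .
\]
By Theorem~\ref{thmA}, we also have $R_j'\geq R_j/(t+1)\geq\lambda R_j\geq0$. Hence $F_j'(t)\geq\lambda F_j(t)>0$, and~\eqref{eq:gap} gives $4-\tau_\ell=2g\geq2\lambda$.
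\end{proof}

\section{The spectrum of a nearly extremal solution}\label{sec:rigidity}
\noindent
We now show that a small remainder forces the spectrum to cluster near the integers, with the tree-level masses and first moments. A gap in spin $\ell$ directly controls only the spins $\geq\ell$. The lower spins need a separate argument, which occupies Section~\ref{subsec:low}.

For the rest of the paper, we consider a sequence of solutions with $c\to\infty$, and we put
\[
t_1=\log\log c,\qquad T_0=\tfrac14\log c,\qquad T=3\log c,\qquad \varepsilon_k=R_k(T_0)+c^{-2}.
\]
By Theorem~\ref{thmA}, the sequence $(\varepsilon_k)$ is nonincreasing and log-convex, and $0\leq R_k\leq\varepsilon_k$ on $[8,T_0]$. We write $A\lesssim B$, or $A=\tO(B)$, for $|A|\leq c^{o(1)}B$. For fixed $j$,
\begin{equation}\label{eq:tree-at-T}
F_j^{\tree}(T)=2X+\frac{24T-50}c+O(c^{-3}),\qquad (F_j^{\tree})'(T)=\frac{24}c+O(c^{-3}).
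\end{equation}

\begin{lemma}\label{lem:small}
Fix $j$ and $0<\theta\leq1$. If $g\leq\frac{12}{Xc}+O(c^{-1-\theta})$, then $R_j(T)\lesssim c^{-1-\theta}$ and $\varepsilon_j\lesssim c^{-1-\theta}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thmA}(b),~\eqref{eq:gap} and~\eqref{eq:tree-at-T},
\[
\Bigl(\frac1{T+1}-g\Bigr)R_j(T)\leq gF_j^{\tree}(T)-(F_j^{\tree})'(T)\leq C(c^{-1-\theta}+Tc^{-2}).
\]
Moreover, $R_j(T_0)\leq R_j(T)$.
\end{proof}

\subsection{Local moments}
Define
\[
\alpha_{m,k}=p_{m,k}-b_{m,k}+\frac{P'(m)}c,\qquad \beta_{m,k}=-q_{m,k}-\frac{P(m)}c,\qquad V_k=\int d(h)^2e^{-ht_1}\,d\mu_k .
\]
Suppose that $|\psi|+|\psi'|+|\psi''|\leq Ae^{-ht_1}$ on $[2,\infty)$. Taylor's formula about each integer $m\geq3$ gives
\begin{equation}\label{eq:taylor}
\langle\mu_k-\mu_k^{\tree},\psi\rangle=\sum_{m\geq3}\bigl(\alpha_{m,k}\psi(m)-\beta_{m,k}\psi'(m)\bigr)+O(Ae^{t_1}V_k),
\end{equation}
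where the error term includes the contribution of $[2,\frac52)$.

\begin{lemma}\label{lem:moments}
Uniformly in $m$ and $k$,
\[
V_k+e^{-mt_1}\bigl(|\alpha_{m,k}|+|\beta_{m,k}|\bigr)\leq(ck)^{o(1)}\varepsilon_k .
\]
\end{lemma}

\begin{proof}
The function $R_k$ is holomorphic for $\Re t>0$, and $|F_k(t)|\leq F_k(\Re t)$. On the strip $8\leq\Re t\leq2t_1$, we therefore have
\[
|R_k(t)/t|\leq C(k^2+\varepsilon_k)\leq Cc^2k^2\varepsilon_k,
\]
whereas $|R_k(t)/t|\leq\varepsilon_k$ on the real segment. Let $|\xi|\leq2\pi$. In the upper or lower half of the strip, the harmonic measure of the real segment at $t_1+i\xi$ is $1-O(1/t_1)$. The two-constants theorem~\cite[Theorem~4.3.7]{Ransford} gives $|R_k(t_1+i\xi)|\leq(ck)^{o(1)}\varepsilon_k$. Consequently,
\begin{equation}\label{eq:bandlimited}
|\langle\mu_k-\mu_k^{\tree},e^{-ht_1}\chi\rangle|\leq(ck)^{o(1)}\varepsilon_k
\end{equation}
whenever $\chi$ is the Fourier transform of a measure on $[-2\pi,2\pi]$ of total variation at most $C$.

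Let $\sinc r=\sin(\pi r)/(\pi r)$. First take $\chi=\sin^2\pi h+\sinc^2(h-2)$. It has double zeros at all integers $m\geq3$, so its pairing with $\mu_k^{\tree}$ vanishes. It also dominates a multiple of $d(h)^2$ on $[2,\infty)$. This bounds $V_k$.

Next take $\chi=(h-m)\sinc^2(h-m)$, and then $\chi=\sinc^2(h-m)$. The sum in~\eqref{eq:taylor} reduces to $-e^{-mt_1}\beta_{m,k}$ and to $e^{-mt_1}(\alpha_{m,k}+t_1\beta_{m,k})$, respectively, and we may take $A=Ct_1^2$. The remaining bounds follow from~\eqref{eq:bandlimited}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Lemma~\ref{lem:small} with $j=1$ gives $\varepsilon_k\leq\varepsilon_1\lesssim c^{-1-\theta}$ for all $k$. Apply Lemma~\ref{lem:moments}.
\end{proof}

\subsection{The lower spins}\label{subsec:low}
Suppose that the gap is nearly maximal in some spin $\ell\geq2$. We show that only the scalar data can then deviate from tree level at order $1/c$, and that the deviation has a definite sign. The comparison of double logarithms in the second step is the device used for contact interactions in~\cite{HPPS}.

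\begin{proposition}\label{prop:low}
Let $j\geq3$ and $\theta=1/(j+1)$. Suppose that $\varepsilon_j\lesssim c^{-2}$ and $\varepsilon_1>c^{-3/2}$. Then:
\begin{enumerate}
\item[(a)] $V_1\lesssim c^{-2}$, $\varepsilon_1\lesssim c^{-1}$, and $\varepsilon_3\lesssim c^{-1-\theta}$.
\item[(b)] For each fixed $m$, one has $\beta_{m,1}\geq0$ when $c$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $k=1$ from $\alpha$ and $\beta$.

\emph{Step 1: the size of the deviation.}
Theorem~\ref{thm:inversion} and Proposition~\ref{prop:kernel}(d) give $V_1\leq C_jR_j(8)\lesssim c^{-2}$. Apply~\eqref{eq:taylor} to $\psi=(3-h)e^{-(h-3)T_0}$, for which $A\lesssim c^{1/4}$. Using Lemma~\ref{lem:moments} for the terms with $m\geq4$, we get
\[
R_1'(T_0)=\beta_3+\tO(c^{-1/4}\varepsilon_1+c^{-7/4})=\beta_3+\tO(c^{-1/4}\varepsilon_1).
\]
Since $R_1'(T_0)\geq R_1(T_0)/(T_0+1)$, it follows that
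\begin{equation}\label{eq:beta3}
\beta_3\geq\varepsilon_1/(2T_0).
\end{equation}
On the other hand, the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} give
\[
\beta_3\leq|q_{3,1}|\leq(p_{3,1}e^{4t_1}V_1)^{1/2}\lesssim c^{-1}(1+\varepsilon_1)^{1/2}.
\]
Hence $\varepsilon_1\lesssim c^{-1}$. As $\theta\leq2/(j-1)$ and $\varepsilon_j\leq\varepsilon_1$, log-convexity yields
\begin{equation}\label{eq:eps3}
\varepsilon_3\leq\varepsilon_1^{1-\theta}\varepsilon_j^\theta\lesssim\min(c^{-1-\theta},\,c^{-\theta/2}\varepsilon_1).
\end{equation}
This proves~(a).

\emph{Step 2: the sign of the deviation.}
Fix $n\geq0$, put $a=\theta/(2n+10)$, and let $z,\zeta\in[c^{-a},2c^{-a}]$. Consider $\psi(h)=B_{h,k}(z,1-\zeta)$. By~\eqref{eq:kappa-bound} and Cauchy's estimate on discs of radius $\frac12$,
\[
|\psi|+|\psi'|+|\psi''|\lesssim k\,e^{-k\sqrt\zeta}\,e^{-2ht_1}.
\]
By~\eqref{eq:taylor} and Lemma~\ref{lem:moments}, the terms with $k\geq3$ thus contribute $\tO(c^a\varepsilon_3)$ to $(\Psi_\mu-\Psi_{\mu^{\tree}})(z,1-\zeta)$. For $k=1$, the error term in~\eqref{eq:taylor} is $\tO(c^{-2})$. Set
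\[
\mathcal E(z,\zeta)=z^{-3}(1-\zeta)^{-3}\sum_{m\geq3}(\alpha_m-\beta_m\partial_h)B_{h,1}(z,1-\zeta)\big|_{h=m}.
\]
By~\eqref{eq:tree-crossing}, the difference $\Psi_\mu-\Psi_{\mu^{\tree}}$ satisfies~\eqref{eq:crossing}. With~\eqref{eq:eps3}, we obtain
\begin{equation}\label{eq:almost-symmetric}
\mathcal E(z,\zeta)-\mathcal E(\zeta,z)\lesssim c^{4a-\theta/2}\varepsilon_1=c^{-(n+1)a}\varepsilon_1 .
\end{equation}

Recall that $z^{-h}\kappa_h(z)$ is holomorphic for $|z|<1$, and that
\[
\kappa_h(1-\zeta)=-(2h-1)\,\mathrm P_{h-1}\Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)\log\zeta+(\text{holomorphic for }|\zeta|<1),
\]
where $\mathrm P$ is the Legendre function of the first kind. On discs of radius $\frac12$, these holomorphic functions and their $h$-derivatives are $O(C^h)$. By Lemma~\ref{lem:moments}, we can therefore write
\[
\mathcal E=\sum_{r,r'\in\{0,1\}}f_{rr'}(z,\zeta)\log^rz\,\log^{r'}\zeta,
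\]
with each $f_{rr'}$ holomorphic and $\tO(\varepsilon_1)$ for $|z|,|\zeta|\leq e^{-2t_1}$.

Replacing the $f_{rr'}$ by their Taylor polynomials of total degree $n$ preserves~\eqref{eq:almost-symmetric}. Now rescale both variables by $c^{-a}$. The finitely many monomials in $z,\zeta,\log z,\log\zeta$ that occur are linearly independent on $[1,2]^2$, and the rescaling multiplies the coefficient of $z^{n'}\log z\log\zeta$ by $c^{-n'a}$. Hence the Taylor coefficients of $f_{11}(z,0)-f_{11}(0,z)$ of degree at most $n$ are $\tO(c^{-a}\varepsilon_1)$. Explicitly,
\begin{align*}
z^3f_{11}(z,0)&=\sum_{m\geq3}\beta_m\bigl((2m+1)\kappa_m(z)-(2m-1)\kappa_{m+1}(z)\bigr),\\
z^3f_{11}(0,z)&=\tfrac76\,\beta_3\,y^3(1+12y+30y^2+20y^3)=\beta_3\sum_{m\geq3}\lambda_m\kappa_m(z).
\end{align*}
Here $\lambda_m>0$, by Lemma~\ref{lem:sums} and the second identity in~\eqref{eq:casimir}. Since $\kappa_m$ vanishes to order exactly $m$, we conclude that
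\[
(2m+1)\beta_m=(2m-3)\beta_{m-1}+\lambda_m\beta_3+\tO(c^{-a}\varepsilon_1)\qquad(4\leq m\leq n+3).
\]
The error is $o(\beta_3)$ by~\eqref{eq:beta3}, and~(b) follows by induction on $m$.
\end{proof}

\section{The one-loop bound}\label{sec:loop}
\noindent
Fix $\ell$, and abbreviate $\Omega=\Omega_j$ and $I=I_j$. We compare $c^2R_j'$ with the \emph{one-loop sum}
\[
L(t)=\sum_{m\geq3}\sum_k\frac{P(m)^2}{b_{m,k}}\,I(t;m,k),
\]
whose terms are nonnegative. We first determine its asymptotics and then prove the comparison.

\subsection{The one-loop sum}
By~\eqref{eq:mehler} and Euler's beta integral, for a function $f$ of $\bar\sigma$,
\begin{equation}\label{eq:Omega-moments}
\int f\,e^{-\xi(v+w)}\,d\Omega=\frac{32\,\Gamma(\frac52+\xi)}{\sqrt\pi\,\Gamma(3+\xi)}\int_1^\infty Q_{j+2+\xi}(\bar x)\,\bar y^3f\,d\bar x .
\end{equation}
At $\xi=0$, the prefactor equals $12$ and has logarithmic derivative $\frac76-\log4$. We will need the estimate
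\begin{equation}\label{eq:decay}
\int\phi_h(\bar\sigma)\,e^{\xi(v+w)}\,d\Omega\leq Ch^{-11+2\xi}\log h\qquad(h\geq\tfrac52,\ 0\leq\xi\leq1).
\end{equation}
To see it, use~\eqref{eq:Omega-moments} and~\eqref{eq:kappa-bound}. On $\bar y\geq1$, one has $\phi_h\leq(2h-1)4^{1-h}\bar y^{-h}$, and this range contributes an exponentially small amount. The range $\bar y\leq1$ contributes at most $Ch\int_0^1\bar y^{5-\xi}\log(2/\bar y)\,e^{-(h-1)\sqrt{\bar y}}\,d\bar y$.

Collecting the coefficient of $\phi_m(\bar\sigma)$ in $L$ leads to the functions
\[
\Sigma_m^+(\sigma)=\sum_k\frac{\partial_\eta\phi_{m+k}}{b_{m,k}},\qquad
\Sigma_m^-(\sigma)=\sum_{k<m}\frac{P(m-k)^2\,\partial_\eta\phi_{m-k}}{2(J_m-J_{m-k})}.
\]
Note that $P(1)=P(2)=0$. Put $\varpi_m=\frac1{24}P(m)(25J_m^2-98J_m+120)$.

\begin{lemma}\label{lem:Sigma}
One has $|\Sigma_m^+-\eta/4|\leq H_{m-1}$ and $0\leq\Sigma_m^-\leq P(m)^2H_{m-1}$. As $\sigma\to\infty$,
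\[
\Sigma_m^+-\tfrac14\eta\to-\tfrac14H_{m-1},\qquad \Sigma_m^-\to\tfrac14P(m)^2H_{m-1}-\tfrac12\varpi_m .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:ode}, the sum $\sum_k\partial_\eta\phi_{m+k}/J_{m+k}$ telescopes. Thus
\[
2\Sigma_m^+=Q_{m-1}(1+2y)+\sum_k\Bigl(\frac1{J_{m+k}-J_m}-\frac1{J_{m+k}}\Bigr)\partial_\eta\phi_{m+k}.
\]
By Lemma~\ref{lem:convex}(a), the last sum is positive and increases to
\[
\sum_k\Bigl(\frac1k+\frac1{2m-1+k}-\frac1{m+k}-\frac1{m+k-1}\Bigr)=\tfrac12H_{m-1}.
\]
The same lemma controls $Q_{m-1}$, and the claims on $\Sigma_m^+$ follow.

Write $m'=m-k$, $J=J_m$ and $P=P(m)$. The function $2\Sigma_m^-$ increases to $\sum_{k<m}(2m'-1)P(m')^2/(J-J_{m'})$. We have
\[
\sum_{k<m}\frac{2m'-1}{J-J_{m'}}=\sum_{k<m}\Bigl(\frac1k-\frac1{2m-1-k}\Bigr)=\tfrac12H_{m-1}
\]
and
\[
\frac{P^2-P(m')^2}{J-J_{m'}}=(J-2)P+(J-2)^2J_{m'}+(J-4)J_{m'}^2+J_{m'}^3 .
\]
By induction from $m$ to $m+2$, the sums $\sum_{k<m}(2m'-1)J_{m'}^r$ for $r=0,1,2,3$ are
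\[
\frac J2,\qquad\frac P4,\qquad\frac{P(J-3)}6,\qquad\frac{P(3J^2-22J+48)}{24}.
\]
Combining them gives $\sum_{k<m}(2m'-1)(P^2-P(m')^2)/(J-J_{m'})=\varpi_m$.
\end{proof}

\begin{proposition}\label{prop:L}
Let $Y=X+6$. As $t\to\infty$,
\[
L(t)=\frac{288}X\Bigl(t-\frac76+\frac{2j+5}X\Bigr)-\frac{432\bigl((Y-2)^3+16\bigr)}{Y(Y-2)X^2}+o(1).
\]
\end{proposition}

\begin{proof}
Since $\partial_\sigma=\tanh(\sigma/2)\,\partial_\eta$,
\[
L(t)=\sum_{m\geq3}\int\phi_m(\bar\sigma)\tanh\tfrac\sigma2\,\bigl(P(m)^2\Sigma_m^+-\Sigma_m^-\bigr)\,d\Omega .
\]
Lemma~\ref{lem:Sigma} and~\eqref{eq:decay} with $\xi=\frac14$ justify this rearrangement. They also allow us to use dominated convergence. As $\eta\tanh(\sigma/2)=\sigma-\log4+o(1)$, we obtain
\begin{equation}\label{eq:L-limit}
L(t)=\sum_{m\geq3}\int\phi_m(\bar\sigma)\Bigl(\frac{P(m)^2}4(t+v+w-\log4)-e_m\Bigr)d\Omega+o(1),
\end{equation}
where $e_m=\frac12(P(m)^2H_{m-1}-\varpi_m)$.

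Let $u=1/\bar y=(\bar x-1)/2$, which is the $y$-coordinate of $1-\bar z$, and let $\mathsf p=1+6u+6u^2$. Applying polynomials in $D=u^2\partial_u(1+u)\partial_u$ to the sums of Lemma~\ref{lem:sums} gives
\begin{align*}
\sum P(m)^2\phi_m&=96u^3\mathsf p,\qquad\qquad \sum\varpi_m\phi_m=24u^3(3+22u+25u^2),\\
\sum P(m)^2H_{m-1}\phi_m&=48u^3\bigl(\mathsf p\log(1+u)+3+22u+25u^2\bigr).
\end{align*}
Hence $\sum e_m\phi_m=12u^3\bigl(2\mathsf p\log(1+u)+3+22u+25u^2\bigr)$.

Let $\mathcal D=\partial_uu(1+u)\partial_u$ be the Legendre operator, and write $[f]=\int_1^\infty Q_{j+2}f\,d\bar x$. Note that $J_{j+3}=Y$. For the functions $f$ below, integration by parts gives $[(Y-\mathcal D)f]=f|_{u=0}$. Since $(\mathcal D-6)(\mathsf p\log(1+u))=1+18u+30u^2$, we find
\[
[1]=\frac1Y,\qquad[u]=\frac1{Y(Y-2)},\qquad[u^2]=\frac4{Y(Y-2)X},\qquad[\mathsf p\log(1+u)]=\frac{Y^2+10Y+24}{Y(Y-2)X^2}.
\]
By~\eqref{eq:Omega-moments},
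\[
\sum_me_m\int\phi_m\,d\Omega=\frac{432((Y-2)^3+16)}{Y(Y-2)X^2}.
\]
In the same way, $\mathcal D\mathsf p=6\mathsf p$ gives $\int_1^\infty Q_{j+2+\xi}\,\mathsf p\,d\bar x=1/(J_{j+3+\xi}-6)$ for small $\xi$. Formula~\eqref{eq:Omega-moments} and its derivative at $\xi=0$ then yield
\[
\int24u^3\mathsf p\,d\Omega=\frac{288}X,\qquad \int24u^3\mathsf p\,(v+w)\,d\Omega=\frac{288}X\Bigl(\log4-\frac76+\frac{2j+5}X\Bigr).
\]
Substituting into~\eqref{eq:L-limit} proves the proposition.
\end{proof}

\subsection{Comparison with the one-loop sum}

\begin{proposition}\label{prop:comparison}
If $\varepsilon_j\lesssim c^{-2}$, then $c^2R_j'(T)\geq L(T)-o(1)$.
\end{proposition}

\begin{proof}
Let $\theta=1/(j+1)$ and $M=(\log c)^{2/3}$, so that $e^{Mt_1}=c^{o(1)}$. Fix $M_0$. Let $\mathcal I$ be the set of pairs $(m,k)$ with $3\leq m\leq M$ and $k\leq c^3$, except those with $k=1$ and $m>M_0$.

\emph{Step 1: the terms of $L(T)$ outside $\mathcal I$.}
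We use $0\leq\partial_\sigma G_{m,k}\leq\phi_m(\bar\sigma)\,\partial_\eta\phi_{m+k}(\sigma)$ together with~\eqref{eq:decay}. By Lemma~\ref{lem:Sigma}, the terms with $m>M$ sum to at most
\[
C\sum_{m>M}m^8\int\phi_m\,(T+v+w+\log m)\,d\Omega\leq C(TM^{-2}+M^{-3/2})\log^2M=o(1).
\]
For $m\leq M$ and $k>c^3$, we have $b_{m,k}\geq J_{m+k}$. Telescoping and~\eqref{eq:kappa-bound} give
\[
\sum_{k>c^3}\frac{\partial_\eta\phi_{m+k}}{b_{m,k}}\leq Q_{c^3}(1+2y)\leq\sigma e^{-c^3\sigma^*}\leq c^{-3}\sigma e^{\sigma/2}.
\]
These terms therefore sum to $\tO(c^{-3/2})$. Finally, the term $(m,1)$ is at most $Cm^{-3}\log m$, uniformly in $T$. Altogether, the terms outside $\mathcal I$ sum to at most $C/M_0+o(1)$.

\emph{Step 2: second moments.}
Uniformly for $(m,k)\in\mathcal I$, we claim that
\begin{equation}\label{eq:three}
p_{m,k}\leq b_{m,k}+\tO(c^{-1}),\qquad -q_{m,k}\geq\frac{P(m)}c-\tO(c^{-1-\theta}),\qquad \int_{|h-m|\leq\frac12}(h-m)^2d\mu_k\lesssim c^{-1-\theta}.
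\end{equation}
For the solutions with $\varepsilon_1\leq c^{-3/2}$, this follows from Lemma~\ref{lem:moments}. When $j=1$, these are all the solutions with large $c$. For the others, it follows from the same lemma and Proposition~\ref{prop:low}.

Let $r=c^{-\theta/2}$. By the third estimate in~\eqref{eq:three}, the range $|h-m|>r$ contributes $\tO(c^{-1-\theta/2})$ to $q_{m,k}$. The Cauchy--Schwarz inequality on $|h-m|\leq r$ now gives, for large $c$,
\begin{equation}\label{eq:CS}
\int_{|h-m|\leq r}\frac{\sin^2\pi h}{\pi^2}\,d\mu_k\geq(1-c^{-\theta/3})\,\frac{P(m)^2}{c^2\,b_{m,k}}.
\end{equation}

\emph{Step 3: conclusion.}
For complex $h$ with $\Re h\geq\frac52$ and $|\Im h|\leq1$, formula~\eqref{eq:heine} gives $|\phi_h|\leq C\phi_{\Re h}$ and $|\partial_\sigma\phi_h|\leq C\partial_\sigma\phi_{\Re h}\leq C\Re h$. By~\eqref{eq:decay}, it follows that $|I(T;h,k)|\leq C(m+k)$ on the disc $|h-m|\leq\frac14$. Cauchy's estimate gives
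\[
I(T;h,k)\geq I(T;m,k)-Cr(m+k)\qquad\text{for real }h\text{ with }|h-m|\leq r .
\]
The total effect of this error is $r\sum_{\mathcal I}P(m)^2(m+k)/b_{m,k}\lesssim r$.

Every $K_j(\cdot\,;h,k)$ is nondecreasing for $t\geq8$. By Theorem~\ref{thm:inversion} and Fatou's lemma, $R_j'(T)\geq\int\partial_tK_j\,d\mu$, and we may discard any part of this integral. Proposition~\ref{prop:kernel}(c) and~\eqref{eq:CS} therefore give
\[
c^2R_j'(T)\geq(1-2c^{-\theta/3})\sum_{(m,k)\in\mathcal I}\frac{P(m)^2}{b_{m,k}}\,I(T;m,k)-o(1).
\]
Since $L(T)=O(\log c)$, Step~1 shows that the right-hand side is at least $L(T)-C/M_0-o(1)$. As $M_0$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Suppose that the theorem fails. Then there are $\epsilon>0$ and a sequence of solutions with $c\to\infty$ such that
\begin{equation}\label{eq:contra}
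\tau_\ell\geq4+\frac{\gamma_\ell^{(1)}}c+\frac{\gamma_\ell^{(2)}+\epsilon}{c^2}.
\end{equation}
In particular, $g\leq\frac{12}{Xc}+O(c^{-2})$. Lemma~\ref{lem:small} gives $R_j(T)\lesssim c^{-2}$ and $\varepsilon_j\lesssim c^{-2}$. By~\eqref{eq:gap},~\eqref{eq:tree-at-T} and Proposition~\ref{prop:comparison},
\[
g\geq\frac{24c^{-1}+(L(T)-o(1))c^{-2}}{2X+(24T-50)c^{-1}+\tO(c^{-2})}
=\frac{12}{Xc}+\frac1{c^2}\Bigl(\frac{L(T)}{2X}-\frac{144T-300}{X^2}\Bigr)+o(c^{-2}).
\]
By Proposition~\ref{prop:L}, the terms proportional to $T$ cancel. Since $\tau_\ell=4-2g$, we obtain
\[
\tau_\ell\leq4-\frac{24}{Xc}+\frac1{c^2}\Bigl(\frac{432((Y-2)^3+16)}{Y(Y-2)X^3}-\frac{264}{X^2}-\frac{288(2j+5)}{X^3}\Bigr)+o(c^{-2}).
\]
Here $X=(\ell+1)(\ell+6)$, $Y=(\ell+3)(\ell+4)$, $Y-2=(\ell+2)(\ell+5)$ and $2j+5=2\ell+7$. The coefficient of $c^{-2}$ is thus
\[
\frac{24\,(7\ell^6+123\ell^5+841\ell^4+2769\ell^3+4336\ell^2+2580\ell+288)}{Y(Y-2)X^3}.
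\]
The sextic is $\ell+1$ times the quintic in~\eqref{eq:gamma}, so this coefficient equals $\gamma_\ell^{(2)}$. This contradicts~\eqref{eq:contra}.
\end{proof}

\begin{thebibliography}{CMRS21b}

\bibitem[ABRT25]{ABRT} P.~Agarwal, R.~Brower, T.~Raben, and C.-I~Tan, \emph{Lorentzian OPE inversion formula: a geometric perspective}, arXiv:2501.04621.

\bibitem[AB17]{AB} L.~F.~Alday and A.~Bissi, \emph{Loop corrections to supergravity on $AdS_5\times S^5$}, Phys. Rev. Lett. \textbf{119} (2017), 171601.

\bibitem[AB{\L}15]{ABL} L.~F.~Alday, A.~Bissi, and T.~{\L}ukowski, \emph{Lessons from crossing symmetry at large $N$}, JHEP \textbf{06} (2015), 074.

\bibitem[ACH18]{ACH} L.~F.~Alday and S.~Caron-Huot, \emph{Gravitational S-matrix from CFT dispersion relations}, JHEP \textbf{12} (2018), 017; arXiv:1711.02031.

\bibitem[AC22]{AC} L.~F.~Alday and S.~M.~Chester, \emph{Pure anti-de Sitter supergravity and the conformal bootstrap}, Phys. Rev. Lett. \textbf{129} (2022), 211601; arXiv:2207.05085.

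\bibitem[BLL$^+$15]{BLLPRvR} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli, and B.~C.~van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. \textbf{336} (2015), 1359--1433.

\bibitem[BRvR13]{BRvR1} C.~Beem, L.~Rastelli, and B.~C.~van Rees, \emph{The $\mathcal N=4$ superconformal bootstrap}, Phys. Rev. Lett. \textbf{111} (2013), 071601.

\bibitem[BRvR17]{BRvR2} C.~Beem, L.~Rastelli, and B.~C.~van Rees, \emph{More $\mathcal N=4$ superconformal bootstrap}, Phys. Rev. D \textbf{96} (2017), 046014; arXiv:1612.02363.

\bibitem[CH17]{CH} S.~Caron-Huot, \emph{Analyticity in spin in conformal theories}, JHEP \textbf{09} (2017), 078; arXiv:1703.00278.

\bibitem[CMRS21a]{CMRS1} S.~Caron-Huot, D.~Maz\'a\v{c}, L.~Rastelli, and D.~Simmons-Duffin, \emph{Dispersive CFT sum rules}, JHEP \textbf{05} (2021), 243; arXiv:2008.04931.

\bibitem[CMRS21b]{CMRS2} S.~Caron-Huot, D.~Maz\'a\v{c}, L.~Rastelli, and D.~Simmons-Duffin, \emph{AdS bulk locality from sharp CFT bounds}, JHEP \textbf{11} (2021), 164; arXiv:2106.10274.

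\bibitem[CHP17]{CHP} M.~S.~Costa, T.~Hansen, and J.~Penedones, \emph{Bounds for OPE coefficients on the Regge trajectory}, JHEP \textbf{10} (2017), 197.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[DO02]{DO} F.~A.~Dolan and H.~Osborn, \emph{Superconformal symmetry, correlation functions and the operator product expansion}, Nuclear Phys. B \textbf{629} (2002), 3--73.

\bibitem[FKPS13]{FKPS} A.~L.~Fitzpatrick, J.~Kaplan, D.~Poland, and D.~Simmons-Duffin, \emph{The analytic bootstrap and AdS superhorizon locality}, JHEP \textbf{12} (2013), 004.

\bibitem[HPPS09]{HPPS} I.~Heemskerk, J.~Penedones, J.~Polchinski, and J.~Sully, \emph{Holography from conformal field theory}, JHEP \textbf{10} (2009), 079.

\bibitem[KZ13]{KZ} Z.~Komargodski and A.~Zhiboedov, \emph{Convexity and liberation at large spin}, JHEP \textbf{11} (2013), 140.

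\bibitem[PQR23]{PQR} S.~Pal, J.~Qiao, and S.~Rychkov, \emph{Twist accumulation in conformal field theory: a rigorous approach to the lightcone bootstrap}, Comm. Math. Phys. \textbf{402} (2023), 2169--2214.

\bibitem[Ran95]{Ransford} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem[Son23]{Song} C.~Song, \emph{Exact 3D conformal blocks from fractional calculus}, arXiv:2311.05375.

\bibitem[vR24]{vR} B.~C.~van Rees, \emph{Theorems for the lightcone bootstrap}, arXiv:2412.06907.

\end{thebibliography}
\end{document}
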